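# Light Gauge Bosons and Fermions Without a Higgs Field: A Mass Gap Throughout the Broken Phase

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We consider a four-dimensional $U(1)$ or $SU(2)$ lattice gauge theory with $N$ copies of massless, chirally coupled fermions, a four-fermion interaction and no scalar field. We prove that for large $N$ it has a unique vacuum and a mass gap, uniformly in the volume. This holds at every gauge coupling and every supercritical four-fermion coupling, so the masses may lie arbitrarily far below the cutoff. We determine the large-$N$ limits of the gap, the fermion mass and the boson propagator. In a joint continuum and large-$N$ limit the propagator becomes that of a Proca field, and the gap stays open in physical units.

## 1. Introduction

It is an old proposal that gauge bosons and fermions owe their masses to a fermion condensate rather than an elementary scalar. Nicholson and Kennedy [1] argued that such masses can be reached by expanding a chirally coupled $U(1)$ theory about a massive free Lagrangian. Their argument rests on a formal renormalisation prescription and leaves the energy and stability of the vacuum open. We give a model in which an expansion about massive fields is justified and the masses are proved to belong to the spectrum of a Hamiltonian. The price is a four-fermion term and a large number of fermions.

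Let $\mathbb F=\mathbb C$ or $\mathbb H$, represented by the real $n\times n$ matrices of left multiplication, with $n=2$ or $4$. Conjugation is then transposition. Let $e_\alpha$ be the standard basis of $\mathbb F$. The gauge group, $U(1)$ or $SU(2)$, consists of the unit elements. The Euclidean action is

$$
\sum_{j=1}^N\bar\chi_j^{T}D(U)\chi_j-\frac{G}{2nN}\sum_{x,\alpha}\Big(\sum_{j=1}^N\bar\chi_j^T(x)e_\alpha\chi_j(x)\Big)^2+\frac1{g^2}\sum_p(1-\operatorname{Re}U_p).\tag{1}
$$

Here $\bar\chi_j,\chi_j$ are $n$-component staggered fermions and $p$ runs over plaquettes. The operator $D(U)$, defined in section 2, gives the two chiralities charges $q+1$ and $q$. Any integer $q$ is allowed for $U(1)$. For $SU(2)$ we take $q=0$, so that doublets are paired with singlets. In the formal continuum limit the $U(1)$ fermions are copies of the pair $\psi,\eta$ of [1], with axial-to-vector ratio $1/(2q+1)$. We put $\kappa=1/(nNg^2)$.

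Mass generation of this kind has long been studied in approximations. Nambu and Jona-Lasinio [2] derived the gap equation. Jackiw and Johnson, and Cornwall and Norton [3], obtained a vector mass from a composite Goldstone pole. The one-loop mass formulae are known from [4,5,6].

The rigorous results closest to ours fall into two groups. With an elementary Higgs field, exponential clustering is proved in [7,8,9] and Proca scaling limits in [10]. Without dynamical gauge fields, chiral long-range order is proved in strongly coupled four-fermion models [11] and in two-dimensional lattice Gross–Neveu models [12]. Kopper, Magnen and Rivasseau [13] proved mass generation in the two-dimensional large-$N$ Gross–Neveu model with a cutoff. We know of no earlier proof that a Higgs-free four-dimensional gauge theory of this kind is gapped with masses far below the cutoff.

Write $\int_p$ for the normalised integral over the Brillouin zone, and $s_\mu=\sin p_\mu$, $c_\mu=\cos p_\mu$. For $G>G_c=(\int_p s^{-2})^{-1}$, define $m>0$ by

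$$
\frac1G=\int_p\frac1P,\qquad P=m^2+s^2,\tag{2}
$$

and set $m_F=\operatorname{arsinh}m$ and $I=\int_pP^{-2}$. As $G\downarrow G_c$, we have $m\to0$ and $I\sim(2/\pi^2)\log(1/m)$.

Let $H(k)$ be the one-loop inverse boson propagator (11). Let $m_*\in(0,m_F]$, defined in (13), be the smaller of $m_F$ and the decay rate of $H^{-1}$. On the spatial torus $L^3$, let $\Delta$ be the gap of the Hamiltonian and $\Delta_F$ the lowest energy of a state of odd fermion number. We prove three statements.

**(I)** *Fix $G>G_c$, $\kappa>0$ and $\eta>0$. There are $N_0$ and $C$ such that, for all $N\ge N_0$ and all even $L\ge C\log N$, the vacuum is unique and*

$$
|\Delta-m_*|\le\eta,\qquad|\Delta_F-m_F|\le\eta.\tag{3}
$$

**(II)** *For large $N$, the gauge-invariant boson propagator $\mathcal D(k)$ has an infinite-volume limit. As $N\to\infty$, it tends to $H(k)^{-1}$ uniformly in real $k$.*

**(III)** *At fixed $G$ and $\kappa\to\infty$,*

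$$
m_*^2\sim\frac{m^2}{2\kappa}\int_p\frac{c_1^2}{P^2},\tag{4}
$$

*so the lightest mass is of order $g$. Suppose instead that $m\to0$ with $\kappa=\tau I$ for a fixed $\tau>0$, and put*

$$
\rho^2=\frac3{6\tau+2Q},\qquad Q=\tfrac12\big[(q+1)^2+q^2\big].
$$

*If $N$ grows fast enough with $1/m$, then in infinite volume*

$$
\frac{\Delta_F}m\to1,\qquad\frac\Delta m\to\min(1,\rho),\qquad\frac{m^2I}{2\rho^2}\,\mathcal D_{\mu\nu}(mu)\to\frac{\delta_{\mu\nu}+u_\mu u_\nu/\rho^2}{u^2+\rho^2}.\tag{5}
$$

The main difficulty is that the fermion determinant is nonlocal wherever the condensate fluctuates through zero. We avoid a cluster expansion by performing the $1/N$ expansion only on tori of side $O(\log N)$, where a global stability bound controls it. We then reach all larger volumes by doubling the torus.

The doubling method is not ours. It comes from OpenAI's work on the Haldane gap and the $O(4)$ model [14], and Grover [15] extended it to higher dimensions, fermions and symmetry twists. We prove the form of it that we need.

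## 2. Gauge Invariance, Transfer Operator, Propagators

The lattice $\Lambda$ is a torus with even sides $L_\mu\ge4$, and the fermions are antiperiodic in all directions. Put $q(x)=q+1$ on even sites and $q(x)=q$ on odd sites, and let $q'(x)$ be the other value. With $U_{yx}=U_{xy}^T$, define

$$
(D_0)_{x,x\pm\hat\mu}=\pm\tfrac12(-1)^{x_0+\dots+x_{\mu-1}},\qquad D(U)_{xy}=(D_0)_{xy}U_{xy}^{q(x)}.\tag{6}
$$

The action (1) is invariant under $U_{xy}\to g_xU_{xy}g_y^T$, $\bar\chi\to g^{q(x)}\bar\chi$, $\chi\to g^{q'(x)}\chi$. This invariance forbids the mass term $\bar\chi^T\chi$.

We linearise the quartic term with a Gaussian variable $\phi_x\in\mathbb F$, transforming as $\phi_x\to g_x\phi_x$. Let $M=D(U)+\Phi$, where $\Phi$ is $\phi_x$ on even sites and $\phi_x^T$ on odd sites. Up to a constant factor per site,

$$
Z=\int dU\,d\phi\;e^{-nNS},\qquad S=\sum_x\frac{|\phi_x|^2}{2G}+\kappa\sum_p(1-\operatorname{Re}U_p)-\frac1n\log\det M.\tag{7}
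$$

The real matrix $M$ commutes with right multiplication by $i$, so $\det M\ge0$. The measure is invariant under permutations of the axes and under translations. For a unit translation one also transposes $M$.

Appendix A constructs a transfer operator $\mathcal T$ on a Hilbert space containing only gauge fields and fermions. If $\lambda_0\ge\lambda_1\ge\dots$ are its singular values, then

$$
Z=\operatorname{Tr}(\mathcal T^\dagger\mathcal T)^{L_0/2}=\lambda_0^{L_0}(1+w_0),\qquad w_0=\sum_{i\ge1}(\lambda_i/\lambda_0)^{L_0}.\tag{8}
$$

The Hamiltonian is $-\frac12\log(\mathcal T^\dagger\mathcal T/\lambda_0^2)$, so $\Delta=\log(\lambda_0/\lambda_1)$. The same representation holds in every direction $\mu$ and defines $w_\mu$.

Making the fermions periodic in time replaces $M,Z$ by $M^-,Z^-$ and inserts $(-1)^F$ in the trace (8). The function $Z^-$ is positive and still has the form (8) in each spatial direction.

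Appendix A also proves that

$$
S\ge\sum_xv_\Lambda(|\phi_x|),\qquad v_\Lambda(r)=\frac{r^2}{2G}-\frac1{2|\Lambda|}\sum_p\log(r^2+s^2),\tag{9}
$$

where the last sum is over antiperiodic momenta. On large tori, $v_\Lambda$ has a unique minimum at a point $m_\Lambda$, and $m_\Lambda\to m$.

With $\hat\phi=\phi/|\phi|$, we use the gauge-invariant variables

$$
|\phi_x|=m_\Lambda+\sigma_x,\qquad\hat\phi_x^TU_{xy}\hat\phi_y=e^{\theta_{xy}},\qquad\theta_{xy}\in\operatorname{Im}\mathbb F,\quad|\theta_{xy}|\le\pi.
$$

This amounts to the unitary gauge $\hat\phi=1$. Conjugation symmetry gives $\langle\theta\rangle=0$. We define $\mathcal D(k)$ as the Fourier transform of $nN\langle\theta_b\theta_{b'}\rangle$ for any one of the $n-1$ components of $\theta$, with links $b,b'$ placed at their midpoints.

Put $\hat k_\mu=2\sin(k_\mu/2)$, $P_\pm=P(p\pm k/2)$ and

$$
B(k)=\int_p\frac1{P_+P_-},\qquad B_\mu(k)=\int_p\frac{c_\mu^2}{P_+P_-}.\tag{10}
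$$

In the Hessian of $S$ at $\sigma=\theta=0$, the field $\sigma$ and the components of $\theta$ decouple. Their infinite-volume kernels, derived in Appendix B, are

$$
H_{\mu\nu}(k)=\kappa(\hat k^2\delta_{\mu\nu}-\hat k_\mu\hat k_\nu)+Q\,\Pi_{\mu\nu}(k)+\tfrac12m^2B_\mu(k)\,\delta_{\mu\nu},\tag{11}
$$

$$
H_\sigma(k)=2\int_p\frac{m^2+\sum_\mu c_\mu^2\sin^2(k_\mu/2)}{P_+P_-}.\tag{12}
$$

Here $\Pi$ is the vacuum polarisation for a vector-like unit charge. It satisfies $\Pi(k)\hat k=0$ and is positive semidefinite for real $k$. The last term of (11) is the boson mass term, and it arises only because the two charges differ.

Both kernels are strictly positive for real $k$ and analytic for $|\operatorname{Im}k_0|\le m_F$. The kernel $H_\sigma$ has no zero in that strip (Appendix B). We define

$$
m_*=\sup\{a\le m_F:\ \det H(k)\ne0\text{ whenever }|\operatorname{Im}k_0|<a\text{ and }\mathbf k\text{ is real}\}.\tag{13}
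$$

By compactness, $m_*>0$. By a contour shift and the symmetry of the axes, $H^{-1}$, $H_\sigma^{-1}$ and $(m+D_0)^{-1}$ all decay as $e^{-a|x-y|_\infty}$ for every $a<m_*$.

## 3. The Mass Gap and the Boson Propagator

In sections 3 and 4, $G$ and $\kappa$ are fixed and $N$ is large. The constants $c,C$ do not depend on $N$ or on the torus.

### 3.1 Small tori

Fix $a\in(m_*/2,m_*)$ and $K\ge3+8/m_*$. Let $\ell$ be the least even integer not smaller than $K\log N$. We write $X\lesssim Y$ for $|X|\le C(\log N)^CY$.

Appendix C proves the following for tori whose sides lie between $\ell$ and a fixed multiple of $\ell$. There is a number $f_N$, independent of the torus, such that

$$
\log Z-|\Lambda|f_N\lesssim Ne^{-a\ell},\tag{14}
$$

and for fixed links $b,b'$,

$$
nN\langle\theta_b\theta_{b'}\rangle=H^{-1}(b,b')+o(1).\tag{15}
$$

### 3.2 Doubling

Consider any positive function $Z$ on $d$-dimensional tori that has the form (8) in every direction. We shall need $d=4$ and $d=3$. Put $f=|\Lambda|^{-1}\log Z$, and write $f(\ell)$ for its value on the cube of side $\ell$. With the other sides fixed,

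$$
f(\Lambda)=f_\mu+|\Lambda|^{-1}\log(1+w_\mu),
$$

where $f_\mu$ is independent of $L_\mu$ and $w_\mu$ decreases with $L_\mu$. Hence $f$ decreases in every side, to a limit $f_\infty\le f_\mu$.

Define $\delta(\ell)=\ell^d[f(\ell)-f_\infty]$. If all sides of $\Lambda$ are at least $\ell$, then

$$
\log(1+w_\mu)\le|\Lambda|\,[f(\Lambda)-f_\infty]\le|\Lambda|\,\ell^{-d}\delta(\ell).\tag{16}
$$

Let $\Lambda',\Lambda''$ be such a torus with $L_\mu$ replaced by $\ell$ and by $2\ell$. Since $w_\mu(\Lambda'')\le w_\mu(\Lambda')$, we have $2f(\Lambda'')-f(\Lambda')\le f_\mu\le f(\Lambda)$. Together with $f(\Lambda')\le f(\ell)$, this gives

$$
f(\ell)-f(\Lambda)\le2\,[f(\ell)-f(\Lambda'')].
$$

Apply this in each direction in turn and let $\Lambda$ grow. The result is

$$
\delta(\ell)\le(2\ell)^d\,[f(\ell)-f(2\ell)].\tag{17}
$$

Now pass from the cube $2\ell$ to the cube $4\ell$ by doubling one side at a time. Each step lowers $f$ by at most $(2\ell)^{-d}w_\mu$, evaluated at $L_\mu=2\ell$. This $w_\mu$ is at most the square of its value at $L_\mu=\ell$. By (16), that value is at most $C\delta(\ell)$ when $\delta(\ell)\le1$. Using (17) at scale $2\ell$ and iterating, we obtain a constant $C_0\ge1$, depending only on $d$, such that

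$$
C_0\delta(2^j\ell)\le[C_0\delta(\ell)]^{2^j}\qquad\text{whenever }C_0\delta(\ell)\le1.\tag{18}
$$

For our model, (14) and (17) give $C_0\delta(\ell)\le N^2e^{-a\ell}$. Put $T_k=2^k\ell$ and $\gamma=a-2/K>0$. Then

$$
\delta(T_k)\le e^{-\gamma T_k},\qquad e^{-\gamma\ell}\le N^{-2}.\tag{19}
$$

Given an even $L\ge\ell$, choose $k$ with $T_k\le L<2T_k$. On the torus $T_k\times L^3$, (16) gives

$$
e^{-\Delta T_k}\le w_0\le Ce^{-\gamma T_k}.
$$

The vacuum is therefore unique, and $\Delta\ge\gamma-C/\ell$. Taking $a$ close to $m_*$ and $K$ large proves the lower bound on $\Delta$ in (3).

### 3.3 The propagator

Let $O$ be a function of the link variables $\theta$ in a slab of even width $h$, with $|O|\le1$. It is represented by an operator $\mathcal T_O$ of norm at most $\lambda_0^h$ (Appendix A). If $\Omega$ is the vacuum, it follows that

$$
\big|\langle O\rangle-\lambda_0^{-h}(\Omega,\mathcal T_O\Omega)\big|\le2w_\mu\big|_{L_\mu-h},\tag{20}
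$$

where $\mu$ is the direction across the slab.

Suppose that $O$ has bounded support, and take a torus with sides in $[2T_k,4T_k]$. By (16), (19) and (20), changing one side to any value from $2T_k$ to infinity changes $\langle O\rangle$ by $O(e^{-\gamma T_k})$, once $T_k\ge h$. These errors are summable in $k$, so the infinite-volume limit exists.

For fixed $O$, the errors add up to $O(N^{-2})$. Thus (15) holds in infinite volume, and also on $L^3\times\infty$ uniformly in $L\ge2\ell$.

On $L^3\times\infty$, the norm of $\lambda_0^{-h}\mathcal T_{\theta_b}\Omega$ is $O(N^{-1/2})$. Indeed, its square is the correlation of $\theta_b$ with its mirror image, which is at most $\langle\theta_b^2\rangle$. The same holds for the adjoint. For links separated by a time $t$, the spectral theorem and $\langle\theta\rangle=0$ now give

$$
nN\,|\langle\theta_b\theta_{b'}\rangle|\le Ce^{-\min(\Delta,m_F)|t|}.\tag{21}
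$$

In infinite volume the corresponding decay holds along every axis, uniformly in $N$. Statement (II) follows from (15) by dominated convergence.

### 3.4 Upper bound on the gap

Let $m_*<m_F$. Suppose that $\Delta\ge a_1$ along a sequence with $N\to\infty$ and $L\ge2\ell$, where $m_*<a_1\le m_F$. Then (15) and (21) give $|H^{-1}(b,b')|\le Ce^{-a_1|t|}$.

Interpolating with the known exponential decay in space, we see that $H^{-1}(k)$ continues analytically to $|\operatorname{Im}k_0|<a_1$. The identity $HH^{-1}=1$ continues with it, which contradicts (13). Hence $\Delta\le m_*+o(1)$.

If $m_*=m_F$, the same bound follows from $\Delta\le\Delta_F$ and the next section.

## 4. The Fermion Mass

The boson may be much lighter than the fermion, so the odd sector needs its own estimate. Consider tori $T\times L^3$ with $T=T_k$ and $L/T$ bounded.

On these tori $w_0\le Ce^{-\gamma T}$. Since $Z^->0$, the vacuum is even. Let $w_{\rm odd}(T,L)$ be the part of $w_0$ that comes from odd states. Then

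$$
y(T,L):=\log(Z/Z^-)=2w_{\rm odd}\,[1+O(w_0)].\tag{22}
$$

In particular, for $L=T$ and $L=2T$, both $\log Z$ and $\log Z^-$ equal $|\Lambda|f_\infty+O(e^{-\gamma T})$. We may therefore apply (16)–(18) with $d=3$ to each of $Z$ and $Z^-$, holding $T$ fixed.

Put $\beta=5(m_F+1)$ and fix a power of two $J$ with $J\gamma>\beta$. It follows that $u_k=\lim_{L\to\infty}L^{-3}y(T_k,L)$ exists, and that

$$
y(T_k,L)=L^3u_k+O(e^{-\beta T_k})\qquad\text{for }JT_k\le L\le8JT_k.
$$

Consequently, for $4JT_k\le L\le8JT_k$ and $i=0,1,2$,

$$
w_{\rm odd}(T_{k+i},L)=\big(\tfrac12+o(1)\big)L^3u_{k+i}+O(e^{-\beta T_k}).\tag{23}
$$

Here $o(1)$ tends to zero as $N\to\infty$, uniformly in $k$. Appendix C supplies the initial values,

$$
e^{-m_FT_k}\le u_k\le N^{3/2}e^{-m_FT_k}\qquad(k=0,1).\tag{24}
$$

At fixed $L$, $w_{\rm odd}(T)$ is a sum of terms $e^{-ET}$ whose least energy is $\Delta_F$. Therefore

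$$
w_{\rm odd}(2T)\le w_{\rm odd}(T)^2,\qquad w_{\rm odd}(2T)^3\le w_{\rm odd}(T)^2\,w_{\rm odd}(4T),\tag{25}
$$

the second by Hölder's inequality. Also

$$
\frac{w_{\rm odd}(2T)}{w_{\rm odd}(T)}\le e^{-\Delta_FT}\le w_{\rm odd}(T).\tag{26}
$$

For the lower bound on $\Delta_F$, put $z_k=T_k^3u_k$. By (23) and the first inequality of (25),

$$
z_{k+1}\le C_1z_k^2+C_1e^{-\beta T_k}.
$$

Starting from (24), induction gives $2C_1z_k\le e^{-(m_F-2/K)T_k}$ for all $k$. Then (23) and (26) give $\Delta_F\ge m_F-2/K-C/\ell$.

For the upper bound, put $\nu_k=T_k^{-1}\log(u_k/u_{k+1})$. By (24), $\nu_0\le m_F+3/(2K)$. Suppose that $\nu_i\le m_F+1$ for $i\le k$. Then $u_k$, $u_{k+1}$ and $u_{k+1}^3/u_k^2$ are all at least $e^{-4(m_F+1)T_k}$, so the additive error in (23) is negligible.

The second inequality of (25) now gives $u_{k+2}\ge c\,u_{k+1}^3/u_k^2$, that is, $\nu_{k+1}\le\nu_k+C/T_k$. Since $\sum_k1/T_k=2/\ell$, the induction closes. By (23) and (26),

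$$
\Delta_F\le\nu_k+C/T_k\le m_F+3/(2K)+C/\ell.
$$

Every even $L\ge4J\ell$ lies in one of the intervals used in (23). Taking $K$ large completes the proof of (I).

## 5. Weak Coupling and Removal of the Cutoff

It remains to locate the zeros of $\det H$. Assume $\kappa\ge\tau I$. In this section the constants depend only on $\tau$, $q$ and an upper bound for $m$.

Let $k$ be real with $|k_\mu|\le\pi$, and put $z=(k_0+ia,\mathbf k)$ with $0\le a\le m_F$. Negative $a$ follows by conjugation. Appendix B gives

$$
\|\Pi(z)-\Pi(k)\|\le CI\,a(|k|+a),\qquad\operatorname{Re}B_\mu(z)\ge cB_\mu(k),\qquad|B_\mu(z)|\le CB(k).\tag{27}
$$

It also gives $B(k)\le CB_\mu(k)$ for $|k|\le1$, and $B(k)\le CI\,B_\mu(k)$ for all $k$.

We first show that $H(z)$ is invertible if $|k|\ge Aa$ and $aI\le1/A$, for a sufficiently large constant $A$. We may take $a>0$. Write $H=\mathcal A+\mathcal B$, where $\mathcal B$ is the last term of (11). The matrix $\mathcal A(z)$ is symmetric and annihilates $\hat z=\hat k+O(a)$.

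Decompose a nonzero vector as $\theta=\lambda\hat z+\theta_\perp$ with $\hat k\cdot\theta_\perp=0$. Then $|\lambda||k|\le C|\theta|$. Put $\theta'=\bar\lambda\hat z+\bar\theta_\perp$. Using $\Pi(k)\ge0$ and (27),

$$
\operatorname{Re}\,\theta'^T\mathcal A(z)\theta=\operatorname{Re}\,\bar\theta_\perp^T\mathcal A(z)\theta_\perp\ge\kappa\big[\hat k^2-Ca(|k|+a)\big]|\theta_\perp|^2\ge0.
$$

Since $|\theta'-\bar\theta|\le Ca|\theta|/|k|$, we also have

$$
\operatorname{Re}\,\theta'^T\mathcal B(z)\theta\ge m^2|\theta|^2\Big[c\min_\mu B_\mu(k)-\frac{Ca}{|k|}B(k)\Big]>0.
$$

Thus $H(z)\theta\ne0$. Only momenta $|k|\le Aa$ remain.

Let $m\to0$ with $\kappa=\tau I$. Then $m_FI\to0$ and $m_F/m\to1$. For $z=mu$, with $u$ in a bounded set and $|\operatorname{Im}u_0|\le1$, Appendix B gives

$$
\Pi_{\mu\nu}(z)=\tfrac13I\,(z^2\delta_{\mu\nu}-z_\mu z_\nu)+O(m^2),\qquad B_\mu(z)=I+O(1).\tag{28}
$$

Since $\tau+Q/3=1/(2\rho^2)$, we find, uniformly on such sets,

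$$
\frac{H_{\mu\nu}(mu)}{m^2I}\to\frac1{2\rho^2}\big[(u^2+\rho^2)\delta_{\mu\nu}-u_\mu u_\nu\big].\tag{29}
$$

The determinant of the limit is a nonzero multiple of $(u^2+\rho^2)^3$. It has no zero with $|\operatorname{Im}u_0|<\rho$. If $\rho<1$, Hurwitz's theorem gives a zero of $\det H(mu)$ near $u=(i\rho,\mathbf 0)$. Hence $m_*/m\to\min(1,\rho)$.

For each $m$, choose $N$ so large that the errors in (I) are at most $m^2$ and the error in (II) is at most $1$. Inverting (29) then proves (5).

For fixed $m$ and $\kappa\to\infty$, take $z=\kappa^{-1/2}u$ instead. Then $H_{\mu\nu}(z)$ tends to

$$
\big[u^2+\tfrac12m^2B_1(0)\big]\delta_{\mu\nu}-u_\mu u_\nu
$$

uniformly on bounded sets. The same argument proves (4), and (III) is complete.

## 6. Summary and Discussion

The action (1) contains neither a scalar field nor a mass term. For large $N$ its Hamiltonian nevertheless has a unique vacuum and a gap, at every $\kappa>0$ and every $G>G_c$. The fermion mass is fixed by (2), and the boson mass by the last term of (11). The one-loop expressions are of the familiar kind [2,4,6]. What is new is the proof that they govern the exact spectrum at large finite $N$, uniformly in the volume.

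Take the lattice spacing to be $m/M_F$. Then (5) describes a fermion of mass $M_F$ and a vector boson of mass $M_A=\rho M_F$, with gap $\min(M_A,M_F)$. The ratio $M_A/M_F$ can have any value below $\sqrt{3/(2Q)}$. For $q=0$ the endpoint is $\sqrt3$, which agrees with the composite-boson relation of [5].

The result has four limitations.

1. It needs the four-fermion term. For $G<G_c$, (9) places the minimum at $\phi=0$ on large tori, so there is no mass at leading order. We have not justified the prescription of [1] for a Lagrangian without that term.
2. The threshold $N_0$ depends on the couplings, and $g\to0$ in the limit (5). We do not claim an interacting continuum theory.
3. As in [1], the fermion representation becomes vector-like after charge conjugation of some species. Complex representations, including electroweak hypercharge, are not treated.
4. A composite scalar, described by (12), is not excluded. It is only the elementary Higgs field that is absent.

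## Appendix A. Transfer operator and stability

### A.1 Construction

The construction follows the pattern of [7,16]. Let $M_t$ be the restriction of $M$ to the slice $x_0=t$, and let $V_t$ denote the links from that slice to the next. For a group-valued function $g$ on a slice, put

$$
\alpha_t(g)=\operatorname{diag}\big(g_{\mathbf x}^{\,q(t,\mathbf x)}\big),\qquad R_t(g)=\begin{pmatrix}\alpha_t(g)&0\\0&\alpha_{t+1}(g)\end{pmatrix},\qquad A_t=\begin{pmatrix}-2M_t&1\\1&0\end{pmatrix}.
$$

In terms of $v_t=(\chi_t,\alpha_t(V_{t-1})^T\chi_{t-1})$, the equation $M\chi=0$ reads $v_{t+1}=R_t(V_t)^TA_tv_t$. Block elimination gives

$$
\det M=2^{-n|\Lambda|}\det\Big(1+\prod_tR_t(V_t)^TA_t\Big),\tag{A.1}
$$

with later times on the left. There is no sign, because both sides are determinants of complex-linear maps viewed as real maps. For $M^-$, the plus sign becomes a minus sign.

A unit time shift exchanges $q$ with $q'$, transposes $\Phi$ and reverses the spatial hopping signs. At equal field values, therefore,

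$$
A_{t+1}=A_t^T.\tag{A.2}
$$

Under a gauge transformation, $A_t\to R_t(g)A_tR_{t-1}(g)^T$.

Let $\Gamma(A)$ be the action of $A$ on the exterior algebra of $N$ copies of the one-particle space. It is multiplicative, and it satisfies $\Gamma(A^T)=\Gamma(A)^\dagger$ and $\operatorname{Tr}(\pm1)^F\Gamma(A)=\det(1\pm A)^N$.

On square-integrable functions of the spatial links with values in this algebra, define two operators.

- $W_t$ is multiplication by the spatial plaquette weight and by $\int d\phi\,e^{-nN\sum|\phi|^2/2G}\,\Gamma(A_t)$. It is bounded, and $W_{t+1}=W_t^\dagger$ by (A.2).
- $\mathcal K$ is convolution with $\exp[-g^{-2}\sum_b(1-\operatorname{Re}U_bU_b'^T)]$. This kernel is continuous and positive definite, because $\operatorname{Re}UU'^T$ is a Euclidean inner product. Thus $\mathcal K$ is positive and of trace class.

Integration over $V_t$ projects onto vectors invariant under the gauge action on the links combined with $\Gamma(R_t)$. These projections commute with $\mathcal K$ and are intertwined by $W_t$. Up to a constant, we take $\mathcal T=\mathcal K^{1/2}W_0\mathcal K^{1/2}$, acting between the invariant subspaces. Then (A.1) gives (8), and $\mathcal T$ conserves $F$.

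The spatial boundary conditions played no role. A permutation of the axes changes $D_0$ only by a sign redefinition of the fermions. This proves the claims for the other directions and for $Z^-$.

Inserting a real function $O$ into $h$ consecutive slices defines $\mathcal T_O$, and $\mathcal T_O^\dagger$ inserts its mirror image. The measure (7) is positive, so for $|O|\le1$,

$$
\operatorname{Tr}(\mathcal T_O^\dagger\mathcal T_O)^j\le Z\big|_{L_0=2jh}.
$$

Taking $2j$-th roots and letting $j\to\infty$ gives $\|\mathcal T_O\|\le\lambda_0^h$.

### A.2 The determinant bound

We use the argument behind the diamagnetic and chessboard inequalities [17]. Write (A.1) as a trace for one copy, and apply Hölder's inequality with $L_0$ equal Schatten exponents. The unitary factors $\Gamma(R_t)$ and $(-1)^F$ drop out.

By (A.2), both $\det M$ and $\det M^-$ are bounded by a geometric mean of determinants $\det M$. In each of these, one slice is repeated at all times and the time-like links equal $1$.

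Repeat this in the other three directions. Each final configuration has $U=1$ and a constant $\phi$, which a gauge rotation makes positive. Hence

$$
\log\det M,\ \log\det M^-\ \le\ \frac n{2|\Lambda|}\sum_x\sum_p\log(|\phi_x|^2+s^2).\tag{A.3}
$$

This proves (9). The proof applies equally to vector-like coupling, $q(x)=q'(x)$, with real $\phi$.

### A.3 Stability of the minimum

Work in unitary gauge, with $r_x=|\phi_x|$, and let $\mathcal E=S-|\Lambda|v_\Lambda(m_\Lambda)$. By the gap equation on the torus,

$$
v_\Lambda(r)-v_\Lambda(m_\Lambda)=\frac1{2|\Lambda|}\sum_p\big[\zeta_p-\log(1+\zeta_p)\big],\qquad\zeta_p=\frac{r^2-m_\Lambda^2}{m_\Lambda^2+s^2}.
$$

Since $\zeta-\log(1+\zeta)\ge c\zeta^2/(1+|\zeta|)$, (9) gives

$$
\mathcal E\ge c\,\|\sigma\|^2,\tag{A.4}
$$

where $\|\cdot\|$ is the $\ell^2$ norm.

Suppose now that every $|\sigma_x|\le m_\Lambda/2$. Write

$$
M^TM=X_0+X_1,\qquad X_0=r^2+D^TD,\qquad X_1=rD+D^Tr.
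$$

The matrix $X_0$ preserves site parity, while $X_1$ reverses it. So $Y=X_0^{-1/2}X_1X_0^{-1/2}$ has a symmetric spectrum, which lies in $[-1,1]$ because $1+Y\ge0$. Thus

$$
\log\det(1+Y)=\tfrac12\operatorname{tr}\log(1-Y^2)\le-c\operatorname{tr}X_1^2.
$$

The entries of $X_1$ are $(D_0)_{xy}\big(r_xU_{xy}^{q(x)}-r_yU_{xy}^{q(y)}\big)$. The charges differ by one, so the bracket has modulus at least $\sqrt{r_xr_y}\,|U_{xy}-1|$. Hence $\operatorname{tr}X_1^2\ge c\|\theta\|^2$.

At $r=m_\Lambda$, $\det X_0$ is the product of the two vector-like determinants of charges $q+1$ and $q$. By (A.3), each is at most the free determinant. Restoring $\sigma$ changes $\log\det X_0$ and $\sum r_x^2$ by at most $C\sum|\sigma_x|$. Therefore

$$
\mathcal E\ge c\,\|\theta\|^2-C\sum_x|\sigma_x|.\tag{A.5}
$$

Both (A.4) and (A.5) remain true when $M^-$ replaces $M$ in $S$.

## Appendix B. The one-loop kernels

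### B.1 Derivation

Put $\mathcal C=(m^2-D_0^2)^{-1}$ and $\mathcal S=(m+D_0)^{-1}=(m-D_0)\mathcal C$. The kernel $\mathcal C$ has symbol $1/P$ and connects only sites that differ by an element of $2\mathbb Z^4$.

For imaginary units, $n^{-1}\operatorname{tr}e_\alpha e_\beta=-\delta_{\alpha\beta}$ and $\operatorname{tr}e_\alpha=0$. So $\sigma$ and the components of $\theta$ decouple.

For one component, put $\mathcal J_{xy}=(D_0)_{xy}\theta_{xy}$ and $\mathcal J'_{xy}=(D_0)_{xy}\theta_{xy}^2$. Let $\mathsf q$ be multiplication by $q(x)$. The fermionic part of the Hessian is

$$
\operatorname{tr}(\mathcal S\mathsf q^2\mathcal J')-\operatorname{tr}(\mathcal S\mathsf q\mathcal J\mathcal S\mathsf q\mathcal J).
$$

In the first trace, $\mathsf q^2$ may be replaced by its mean $Q$, because each link occurs in both orientations. The second trace equals

$$
q(q+1)\,m^2\operatorname{tr}(\mathcal C\mathcal J)^2+Q\operatorname{tr}(D_0\mathcal C\mathcal J)^2.
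$$

Here the cross terms vanish by parity, and the alternating part of $\mathsf q^2$ drops out on transposition.

Since $Q-q(q+1)=\frac12$, the total is $Q$ times the vector-like form plus $\frac12m^2\operatorname{tr}(\mathcal C\mathcal J)^2$. The two links in this last trace must be parallel, and its symbol is $B_\mu\delta_{\mu\nu}$. This gives (11).

Four staggered fermions with vector-like coupling make one naive lattice fermion. With $s^\pm=s(p\pm k/2)$, the Dirac trace gives

$$
\Pi_{\mu\nu}=\delta_{\mu\nu}\int_p\frac{s_\mu^2}P+\int_pc_\mu c_\nu\,\frac{s_\mu^+s_\nu^-+s_\nu^+s_\mu^--\delta_{\mu\nu}(m^2+s^+\!\cdot s^-)}{P_+P_-}.\tag{B.1}
$$

Gauge invariance gives $\Pi\hat k=0$. The vector-like case of (A.3) gives $\Pi\ge0$.

For the scalar,

$$
H_\sigma=\frac1G+\int_p\frac{m^2-s^+\!\cdot s^-}{P_+P_-}.
$$

Substituting $1/G=\frac12\int_p(P_+^{-1}+P_-^{-1})$ from (2) gives (12).

### B.2 Complex momenta

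Let $|b|\le m_F/2$, and put $X=|\sin p|\cosh b$ and $Y=|\cos p\,\sinh b|$. Then $Y\le\sinh(m_F/2)<m/2$.

The number $m^2+\sin^2(p+ib)$ has real part $m^2-Y^2+X^2$ and imaginary part $\pm2XY$. Its argument is therefore at most $\arcsin(Y/m)<\pi/6$ in modulus. Adding nonnegative terms preserves this bound.

It follows that $|\arg P_\pm|<\pi/6$ throughout the strip, and that $|P_\pm|$ is comparable to its value at $\operatorname{Re}k$. This proves the bounds on $B_\mu(z)$ in (27). The numerator of (12) lies in the same sector, so $\operatorname{Re}H_\sigma>0$ in the strip.

For real $k$ we have $B_\mu\ge c$, and $B\le I$ by the Cauchy–Schwarz inequality. If $|k|\le1$, the region $c_\mu^2\le\frac14$ has $P_\pm\ge c$. Hence $B\le4B_\mu+C\le CB_\mu$ there.

The $j$-th derivative of a fermion propagator is $O(P^{-(1+j)/2})$. So, in the strip,

$$
\|\partial^2\Pi\|\le CI,\qquad\|\partial^3\Pi\|+|\partial B_\mu|\le C\int_pP^{-5/2}\le C/m.\tag{B.2}
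$$

Since $\Pi$ is even, $\partial\Pi(0)=0$. The first bound in (27) follows.

By hypercubic symmetry and transversality, $\Pi(0)=0$ and the quadratic term of $\Pi$ is $\pi_0(k^2\delta_{\mu\nu}-k_\mu k_\nu)$. The coefficient of $k_1k_2$ in (B.1), followed by two integrations by parts, gives

$$
\pi_0=\int_p\Big[\frac{c_1^2c_2^2}{2P^2}-\frac{4s_1^2c_1^2s_2^2c_2^2}{P^4}\Big]=\int_p\frac{\frac12c_1^2c_2^2-\frac16\cos2p_1\cos2p_2}{P^2}=\frac I3+O(1).
$$

Also $B_\mu(0)=I+O(1)$. With (B.2), this proves (28).

## Appendix C. Expansion on small tori

Here $|\Lambda|=O((\log N)^4)$. Put $\xi=(\sigma,\theta)$ and $R=N^{-1/2}(\log N)^3$.

### C.1 Finite-size errors of graphs

We use the winding argument of Lüscher [18]. Choose $a<a'<m_*$. Consider a fixed connected graph with local vertices, whose lines are sums over periodic or antiperiodic images of infinite-volume propagators. These propagators are $O(e^{-a'|x-y|_\infty})$.

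Lift a spanning tree of the graph to $\mathbb Z^4$. The value of the graph becomes a sum over the root in $\Lambda$, the other vertices in $\mathbb Z^4$, and a winding vector for each remaining line. The terms with no winding give $|\Lambda|$ times a constant. Every other term contains a cycle of length at least $\ell-O(1)$, and these terms sum to $O(|\Lambda|e^{-a\ell})$.

Poisson summation shows that $v_\Lambda$ and its derivatives near $m$ differ from their limits by $O(e^{-a\ell})$. The same is therefore true of $m_\Lambda-m$.

The winding argument, applied to the fermion loop, shows that the Hessian on the torus differs from the periodised kernels (11), (12) by $\lesssim e^{-a\ell}$ in norm. It is thus uniformly positive, and its inverse obeys the same error bound. Replacing all torus propagators in a fixed graph by sums over images costs $\lesssim e^{-a\ell}$.

### C.2 Laplace's method

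In a fixed neighbourhood of $\xi=0$, $M^{-1}$ is bounded, and the $j$-th derivatives of $S$ are bounded by $C_j|\Lambda|$.

If $\mathcal E\le R^2$, then (A.4) and (A.5) give $\|\xi\|\le N^{-1/5}$. In that ball, Taylor's theorem gives $\mathcal E\ge c\|\xi\|^2$. Hence $\mathcal E\ge cR^2$ whenever $\|\xi\|\ge R$.

By (A.4), the region $\|\xi\|\ge R$ contributes at most $C^{|\Lambda|}e^{-c(\log N)^6}$ to $\int e^{-nN\mathcal E}$. The ball $\|\xi\|\le R$ contributes at least $N^{-C|\Lambda|}$. The outer region is therefore negligible to every order in $1/N$. The same holds for the tails of the approximating Gaussian.

Inside the ball, rescale $\xi$ by $N^{-1/2}$ and expand the action and the smooth Jacobian of the variables $\xi$. Every Taylor coefficient and remainder is bounded by a power of $\log N$. For any fixed $j_0$ we obtain

$$
\log Z=-nN|\Lambda|v_\Lambda(m_\Lambda)+|\Lambda|\,b_N-\tfrac12\log\det\operatorname{Hess}_\Lambda+\sum_{j=1}^{j_0-1}N^{-j}b_j(\Lambda)+r_{j_0},\tag{C.1}
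$$

with $r_{j_0}\lesssim N^{-j_0}$ and $b_N$ independent of $\Lambda$. The leading Gaussian term of the same expansion gives (15).

Each derivative of $S$ is a local term or a sum of closed loops of free fermion propagators. So each $b_j(\Lambda)$ is a finite sum of connected graphs, to which C.1 applies.

The Gaussian determinant is treated by Poisson summation, since $\log\det H$ and $\log H_\sigma$ are analytic for $|\operatorname{Im}k_0|<m_*$. Thus each displayed term of (C.1) is proportional to $|\Lambda|$, up to an error $\lesssim Ne^{-a\ell}$. Choosing $j_0>aK$ proves (14).

### C.3 Initial values in the odd sector

Take $T=\ell$ or $2\ell$, and $L=4J\ell$. Put $\mathcal Y=\log\det M-\log\det M^-$. For the free operator $m+D_0$, (A.1) gives

$$
\mathcal Y_0=2n\sum_{\mathbf p}\log\coth(E_{\mathbf p}T/2),\qquad\sinh^2E_{\mathbf p}=m^2+\sum_{i=1}^3\sin^2p_i.
$$

The least $E_{\mathbf p}$ is $m_F+O(L^{-2})$, so $ce^{-m_FT}\le\mathcal Y_0\le CL^3e^{-m_FT}$.

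For $\|\xi\|\le N^{-1/5}$, write $M=m+D_0+\mathcal V$. The matrix $\mathcal V$ has range one and entries $O(N^{-1/5})$. Expand both logarithms in $\mathcal V$. Only paths that wind an odd number of times round the time direction survive in the difference.

For any fixed $a''<m_F$, the term of order $j$ is therefore bounded by $|\Lambda|e^{-a''T}(CN^{-1/5})^j$. Choose $a''$ with $(m_F-a'')T\le\frac1{10}\log N$. Then $\mathcal Y=\mathcal Y_0[1+o(1)]$ uniformly in the ball.

In particular $\mathcal Y=o(R^2)$ there. Since (A.4) and (A.5) also hold for $M^-$, the region $\|\xi\|\ge R$ is negligible in $Z^-$ as well. Using $N\mathcal Y_0\to0$, we conclude that

$$
y(T,L)=N\mathcal Y_0\,[1+o(1)].
$$

Together with $y=L^3u_k+O(e^{-\beta T_k})$, this proves (24).
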